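\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}

\title{A short proof that many mutant pretzel knots are not slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of A.~N.~Miller's theorem that many of the pretzel knots $P(2n,m,-2n\pm1,-m)$, all of which have ribbon mutants, are not topologically slice. For a suitable character, the twisted Alexander polynomial agrees up to cyclotomic factors with a $2\times2$ determinant, and two evaluations show that this determinant changes sign on the unit circle. The argument treats both signs at once and also settles the exceptional case of Miller's theorem.
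\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{topologically slice} if it is the boundary of a locally flat disc in $B^4$, and \emph{smoothly slice} if the disc can be chosen smooth. Ribbon knots are smoothly slice, and the slice-ribbon conjecture asserts the converse. It was proved for 2-bridge knots by Lisca \cite{Lis07} and for 3-strand pretzel knots with odd parameters by Greene and Jabuka \cite{GJ11}.

For four strands, work of Lecuona \cite{Lec15} and Long \cite{Long14} directs attention to the knots $P(2n,m,-2n\pm1,-m)$. These are mutants of the ribbon knots $P(2n,-2n\pm1,m,-m)$, so their double branched covers cannot obstruct sliceness. Miller dealt with many of them by passing to covers of odd order.

\begin{thm}[\cite{Mil17}]\label{miller}
Let $m$ be odd and let $p$ be a prime factor of $m$ for which $2$ is a primitive root. If $n\geq\frac{p+1}{2}$, $p\nmid 2n(2n\pm1)$ and $(n,p)\neq(3,5)$, then $P(2n,m,-(2n\pm1),-m)$ is not topologically slice.
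\end{thm}

We prove the following slightly stronger statement.

\begin{thm}\label{main}
Let $m$ be an odd integer, $p$ a prime factor of $m$, and $r$ an integer such that
\begin{itemize}
\item $2$ is a primitive root mod $p$,
\item $p\nmid r(r+1)$,
\item $r\geq p$.
\end{itemize}
Then $P(r,m,-r-1,-m)$ is not topologically slice.
\end{thm}

Taking $r=2n$ gives Theorem \ref{miller} with the sign $+$. Taking $r=2n-1$ gives the sign $-$, since the mirror image of $P(2n,m,-(2n-1),-m)$ is $P(2n-1,m,-2n,-m)$ after a cyclic shift of the columns. The pair $(n,p)=(3,5)$ is no longer excluded.

The framework is Miller's. We use the obstruction of Kirk and Livingston \cite{KL99} on the $p$-fold cover, control metabolizers by irreducibility as in \cite{HKL10}, and look for a root of odd multiplicity on the unit circle. We also take from \cite{Mil17} the representations that send meridians to two matrices $x$ and $axa$, where $a$ is a diagonal matrix of signs.

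The simplification comes from two choices. First, we disregard cyclotomic factors from the start. The four columns of the knot then contribute additively to a presentation matrix, and the terms from $m$ and $-m$ cancel. Second, our matrix $a$ has one negative entry where Miller's has two. The presentation matrix is then a rank two perturbation of an invertible one, and only a $2\times2$ determinant remains. We need no Seifert matrix and no row reduction of $p\times p$ matrices. We also never factor the polynomial, so Lakatos's theorem on unimodular roots and the irreducibility and coprimality arguments for the factors in \cite{Mil17} drop out.

Our treatment of the columns (Lemma \ref{columns}) is related to Chen's general formula for twisted Alexander polynomials of Montesinos links \cite{Chen}, which uses the same rescaled generators $u_i$. It is also a matrix analogue of the addition of conductances of tangles \cite{GK93}. We prove what we need directly.

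\section{Background}

Let $K$ be an oriented knot with exterior $X$, meridian $\mu$ and abelianization $\epsilon\colon\pi_1(X)\to\Z$. Fix an odd prime $p$. Let $X_p$ be the $p$-fold cyclic cover of $X$, and $\Sigma_p$ the corresponding branched cover of $S^3$. For a commutative ring $R$ and a representation $\Phi\colon\pi_1(X)\to GL_N(R)$, we write $H_1(X;\Phi)$ for twisted homology with coefficients in the row vectors $R^N$.

A character $\chi\colon H_1(\Sigma_p)\to\{\pm1\}$ defines a one-dimensional representation $\gamma\mapsto\chi(\gamma)t^{\epsilon(\gamma)/p}$ of $\pi_1(X_p)$ over $\C[t^{\pm1}]$. The \emph{twisted Alexander polynomial} $\Delta_\chi(t)$ is the order of the resulting first homology module of $X_p$. A \emph{norm} is a unit multiple of $f\bar f$, where $f=\sum c_kt^k\in\C[t^{\pm1}]$ and $\bar f=\sum\overline{c_k}\,t^{-k}$. On the unit circle $f\bar f=|f|^2$, so the roots of a nonzero norm on that circle have even multiplicity.

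\begin{thm}[\cite{KL99}, \cite{Liv09}]\label{obstruction}
If $K$ is topologically slice, then the finite group $H_1(\Sigma_p)$ has a subgroup $M$ with the following properties.
\begin{enumerate}
\item $M$ is invariant under covering transformations and is a metabolizer for the linking form. In particular $|M|^2=|H_1(\Sigma_p)|$.
\item If $\chi\colon H_1(\Sigma_p)\to\{\pm1\}$ is trivial on $M$, then $\Delta_\chi(t)$ is a power of $t-1$ times a norm in $\C[t^{\pm1}]$.
\end{enumerate}
\end{thm}

Kirk and Livingston state their theorem for characters of odd prime power order. For order two the factorization takes place over a larger cyclotomic field \cite{Liv09}, and hence over $\C$. This is also the version on which \cite{Mil17} relies.

\subsection{Computing with Fox derivatives}\label{fox}

Take a finite presentation of $\pi_1(X)$ with $\mu$ among the generators, and suppose that $1-\Phi(\mu)$ is invertible. Put $d\mu=0$, assign to every other generator $g$ a column $dg$ of $N$ symbols, and extend $d$ to words by
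\[
d(\gamma\gamma')=d\gamma+\Phi(\gamma)\,d\gamma'.
\]
Then $H_1(X;\Phi)$ is the $R$-module generated by these symbols, subject to $d\gamma=d\gamma'$ for each defining relation $\gamma=\gamma'$. Indeed, this module is the first twisted homology of the presentation complex relative to the circle $\mu$, and that circle is acyclic.

\subsection{Covers and Shapiro's lemma}\label{shapiro}

Let $x$ be the $p\times p$ matrix
\[
x=\begin{bmatrix}0&I_{p-1}\\ t&0\end{bmatrix},\qquad\text{so that } x^p=t.
\]
The matrices $x^k\delta$, with $k\in\Z$ and $\delta$ diagonal with entries $\pm1$, form a group $\Gamma$. We call $k$ the \emph{degree} of $x^k\delta$.

Suppose that $\Phi\colon\pi_1(X)\to\Gamma$ is a homomorphism with $\Phi(\mu)=x$. Then $\Phi(\gamma)$ has degree $\epsilon(\gamma)$. For $\gamma\in\pi_1(X_p)$ it is therefore diagonal, with first entry $\chi(\gamma)t^{\epsilon(\gamma)/p}$ for some character $\chi$ with values in $\{\pm1\}$. Since $\chi(\mu^p)=1$, this character factors through $H_1(\Sigma_p)$. As $x$ permutes the coordinate lines cyclically, $\Phi$ is induced from this one-dimensional representation of $\pi_1(X_p)$. By Shapiro's lemma (see \cite[\S3]{HKL10}), $\Delta_\chi(t)$ is the order of $H_1(X;\Phi)$.

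\section{Main theorem}

From now on $K=P(r,m,-r-1,-m)$ and $p$ are as in Theorem \ref{main}, and $H=H_1(\Sigma_p)$. We first deduce the theorem from the lemmas below.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ is topologically slice, and take $M$ as in Theorem \ref{obstruction}. By Lemma \ref{homology}, the image of $M$ in $H/2H\neq0$ is zero or everything. In the second case $H/M$ would have odd order, whereas $|H/M|^2=|H|$ is even. Hence $M\subseteq2H$, and every character $H\to\{\pm1\}$ is trivial on $M$.

By Lemmas \ref{polynomial} and \ref{sign}, there is such a character $\chi$ for which $\Delta_\chi$ is nonzero and has a root of odd multiplicity on the unit circle, different from $1$. This contradicts Theorem \ref{obstruction}.
\end{proof}

\subsection{A presentation of the twisted homology}

Write $(k_1,k_2,k_3,k_4)=(r,m,-r-1,-m)$, with indices mod $4$. At any level of a column of the standard diagram, let $(\alpha,\beta)$ be the Wirtinger loops that pass from left to right under its two strands. A crossing applies the map $(\alpha,\beta)\mapsto(\alpha\beta\alpha^{-1},\alpha)$ or its inverse, according to the sign of $k_i$. (The opposite convention mirrors $K$, which does not affect sliceness.) This map preserves $\alpha\beta$, and its square is conjugation by $\alpha\beta$.

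Adjacent columns are joined by caps and cups, so the pairs at the top and bottom of column $i$ have the form $(g_{i-1}^{-1},g_i)$ and $(h_{i-1}^{-1},h_i)$. Abbreviate $g_{i-1}^{-1}g_i$ to $f_i$. Then $\pi_1(X)$ has generators $g_i,h_i$ and relations
\begin{equation}\label{group}
g_{i-1}^{-1}g_i=h_{i-1}^{-1}h_i,\qquad
h_i=\begin{cases}f_i^{\,j}g_if_i^{-j}&\text{if }k_i=2j,\\ f_i^{\,j}g_{i-1}^{-1}f_i^{-j}&\text{if }k_i=2j+1.\end{cases}
\end{equation}
The assignment $g_i,h_i\mapsto(-1)^i\in\Z$ respects these relations, so we may take it as $\epsilon$, with $\mu=g_0$.

\begin{lem}\label{columns}
Let $\Phi\colon\pi_1(X)\to GL_N(R)$ satisfy $\Phi(g_i)=\Phi(h_i)=\phi_i$. Put $F_i=\phi_{i-1}^{-1}\phi_i$, and assume that all $1-\phi_i$ and $1-F_i$ are invertible. Define
\[
L_i=(1-\phi_i)^{-1}-(1-\phi_{i-1})^{-1},\qquad
\theta_i=\begin{cases}F_i^{\,j}&\text{if }k_i=2j,\\ -F_i^{\,j}\phi_{i-1}^{-1}&\text{if }k_i=2j+1.\end{cases}
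\]
Then $H_1(X;\Phi)$ is generated by the entries of five column vectors $w_1,\dots,w_4,J$, with defining relations
\[
(1-\theta_i)w_i=J\quad(1\leq i\leq4),\qquad \sum_{i=1}^4L_iw_i=0.
\]
\end{lem}

\begin{proof}
We use Section \ref{fox}. Words in the generators act by the affine maps $\gamma\cdot v=\Phi(\gamma)v+d\gamma$ on columns $v$ with entries in the free module on the symbols. The two sides of a relation $\gamma=\gamma'$ have the same linear part, so $d\gamma=d\gamma'$ can be written as $\gamma\cdot v=\gamma'\cdot v$ for any one $v$ that we choose.

The first relations in \eqref{group} read
\[
\phi_{i-1}^{-1}(dg_i-dg_{i-1})=\phi_{i-1}^{-1}(dh_i-dh_{i-1}).
\]
They say that $J=dg_i-dh_i$ is independent of $i$, and so replace all the $dh_i$ by $J$.

We evaluate the second relation at the fixed point $v_i=(1-F_i)^{-1}df_i$ of $f_i$. Since $f_i\cdot v_i=v_i$, we can define $w_i$ by
\[
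g_i\cdot v_i=g_{i-1}\cdot v_i=v_i+w_i.
\]
Then $g_{i-1}^{-1}\cdot v_i=v_i-\phi_{i-1}^{-1}w_i$. So, for either parity of $k_i$, the right side of the relation sends $v_i$ to $v_i+\theta_iw_i$. The left side sends it to $v_i+w_i-J$. The relation is thus $(1-\theta_i)w_i=J$.

Finally, let $u_i=(1-\phi_i)^{-1}dg_i$. The definition of $w_i$ gives
\[
w_i=(1-\phi_i)(u_i-v_i)=(1-\phi_{i-1})(u_{i-1}-v_i),
\]
and hence $u_i-u_{i-1}=L_iw_i$. The matrix $L_i=(1-\phi_i)^{-1}\phi_{i-1}(F_i-1)(1-\phi_{i-1})^{-1}$ is invertible, and $u_0=u_4=0$. We may therefore exchange the generators $dg_1,dg_2,dg_3$ for $w_1,\dots,w_4$ subject to $\sum L_iw_i=0$.
\end{proof}

\subsection{Homology of the branched cover}

Since $2$ is a primitive root mod $p$, the ring $\F=\F_2[t]/(1+t+\dots+t^{p-1})$ is a field. The class $\zeta$ of $t$ has order $p$.

\begin{lem}\label{homology}
There is an isomorphism $H/2H\cong\F$ under which a generating covering transformation acts as $\zeta$. In particular, $H/2H$ has no proper nonzero invariant subgroup.
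\end{lem}

\begin{proof}
The group $H$ is the quotient of the Alexander module by $1+t+\dots+t^{p-1}$. So $H/2H$ is $H_1(X;\Phi)$ for $\Phi=\zeta^{\epsilon}\colon\pi_1(X)\to GL_1(\F)$, both being presented by the same Fox matrix. Lemma \ref{columns} applies with $\phi_i=\zeta^{\pm1}$, $F_i=\zeta^{\pm2}$ and $\theta_i=\zeta^{\pm k_i}$. As $p\mid m$, we have $\theta_2=\theta_4=1$, which forces $J=0$. As $p\nmid r(r+1)$, we have $\theta_1,\theta_3\neq1$, so $w_1=w_3=0$. This leaves two generators $w_2,w_4$ and one nontrivial relation $L_2w_2+L_4w_4=0$.
\end{proof}

\subsection{Computation of the twisted Alexander polynomial}

Write $r=bp+c$ with $0\leq c<p$, so that $b\geq1$. Define $S,U,V,D\in\Z[s^{\pm1}]$ by
\begin{equation}\label{SUV}
\begin{aligned}
S&=\sum_{|k|\leq b}s^k, & U&=1+(-1)^r\sum_{|k|\leq b}(-s)^k,\\
V&=-1+\sum_{|k|\leq b}(2r+1-2p|k|)s^k,\qquad & D&=S^2-UV.
\end{aligned}
\end{equation}

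Let $R$ be the ring obtained from $\C[t^{\pm1}]$ by inverting $1-t^k$ for all $k\neq0$. If $g\in\Gamma$ has degree $k\neq0$, then $g^{2p}=t^{2k}$, so $1-g$ is invertible over $R$. For such $g$ put
\[
C(g)=(1+g)(1-g)^{-1}=2(1-g)^{-1}-1,
\]
and note that $C(g^{-1})=-C(g)$.

\begin{lem}\label{polynomial}
There is a character $\chi\colon H\to\{\pm1\}$ such that $\Delta_\chi(t)$ equals $D(-t)$ up to a unit of $R$. Thus the two vanish to the same order at each nonzero complex number that is not a root of unity.
\end{lem}

\begin{proof}
Let $a=\operatorname{diag}(-1,1,\dots,1)$ and $y=axa$, and write $m=2j+1$. The matrix $xa$ permutes the coordinate lines cyclically and its nonzero entries have product $-t$, so $(xa)^p=-t$. Hence
\[
T:=(xy)^jx=(xa)^ma=(-t)^{m/p}a,
\]
and conjugation by $T$ interchanges $x$ and $y$. Note also that $T^{-1}=(yx)^{-j-1}y$.

Set $\Phi(g_i)=\Phi(h_i)=\phi_i$, where
\[
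(\phi_0,\phi_1,\phi_2,\phi_3)=(x,\,x^{-1},\,y,\,y^{-1}).
\]
All the relations \eqref{group} are immediate except the second ones for $i=2$ and $i=4$. These read $y=TxT^{-1}$ and $x=T^{-1}yT$, so they hold as well. Section \ref{shapiro} now provides a character $\chi$. Since localization is exact, $\Delta_\chi$ is the order of $H_1(X;\Phi)$ over $R$ too.

Over $R$, Lemma \ref{columns} applies with
\begin{gather*}
\theta_1=(-x)^{-r},\qquad\theta_3=(-y)^{r+1},\qquad\theta_2=\theta_4^{-1}=-T,\\
L_1=-C(x),\qquad L_3=-C(y),\qquad L_2=L_4=\tfrac12\bigl(C(x)+C(y)\bigr).
\end{gather*}
Each $\theta_i$ has nonzero degree, so we can eliminate $w_i=(1-\theta_i)^{-1}J$. As $\sum L_i=0$, the module is presented by the $p\times p$ matrix
\[
2\sum L_i(1-\theta_i)^{-1}=\sum L_i\,C(\theta_i).
\]
The terms $i=2$ and $i=4$ on the right cancel. What remains is $A-aBa$, where
\begin{equation}\label{AB}
A=C(x)\,C\bigl((-x)^r\bigr),\qquad B=C(x)\,C\bigl((-x)^{r+1}\bigr).
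\end{equation}
By Lemma \ref{determinant}, its determinant is a unit times $D(-t)$.
\end{proof}

\subsection{The polynomial is not a norm}

\begin{lem}\label{sign}
The polynomial $D$ is nonzero and has a root of odd multiplicity that lies on the unit circle and is not a root of unity.
\end{lem}

\begin{proof}
Modulo $2$ we have $U\equiv V\equiv1+S$, so $D\equiv1$. The value of $D$ at a root of unity is therefore $1$ plus twice an algebraic integer, which is never zero. The polynomials \eqref{SUV} are real on the unit circle, so it remains to show that $D$ takes both signs there.

Put $\tau=\pi/(2b+1)$ and $\omega=e^{2i\tau}$. We compare the points $1$ and $\omega$, at which $S(1)=2b+1$ and $S(\omega)=0$. For $|s|=1$ we have
\[
V=-1+(2c+1)S+2p\sum_{|k|\leq b}(b-|k|)s^k=-1+(2c+1)S+2p\,|1+s+\dots+s^{b-1}|^2.
\]
Thus $V(1)\geq2b+6b^2$ and $V(\omega)=-1+2p\sin^2(b\tau)/\sin^2\tau\geq2p-1$. In particular, $2V>S^2$ at both points.

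Next, with $\eta=(-1)^{r+b}$ we have $U=1+\eta\,(s^{-b}+s^{b+1})/(1+s)$. Since $\omega^{-b}=\omega^{b+1}=-e^{i\tau}$, this gives
\[
U(1)=1+\eta,\qquad U(\omega)=1-\frac{\eta}{\cos\tau}.
\]
So $U\geq2$ at one of the two points and $U\leq0$ at the other. At the first, $D\leq S^2-2V<0$. At the second, $D\geq0$, and hence $D>0$ because that point is a root of unity.
\end{proof}

\section{Matrix computations}

One determinant remains to be computed.

\begin{lem}\label{determinant}
For the matrices \eqref{AB}, the difference $A-B$ is invertible over $R$, and
\[
\det(A-aBa)=\det(A-B)\,D(-t).
\]
\end{lem}

\begin{proof}
Put $z=-x$ and $s=-t$, so that $z^p=s$. The matrices
\[
A=\frac{1-z}{1+z}\cdot\frac{1+z^r}{1-z^r},\qquad B=\frac{1-z}{1+z}\cdot\frac{1+z^{r+1}}{1-z^{r+1}}
\]
commute, and
\[
A-B=\frac{2z^r(1-z)^2}{(1+z)(1-z^r)(1-z^{r+1})}
\]
has an inverse $G$ over $R$. Summing geometric series gives
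\begin{align*}
(A+B)G&=\frac{1-z^{2r+1}}{z^r(1-z)}=\sum_{|k|\leq r}z^k,\\
2ABG&=\frac{(1+z^r)(1+z^{r+1})}{z^r(1+z)}=1+(-1)^r\sum_{|k|\leq r}(-z)^k,\\
2G&=\frac{1+z}{z^r}\cdot\frac{1-z^r}{1-z}\cdot\frac{1-z^{r+1}}{1-z}=-1+\sum_{|k|\leq r}(2r+1-2|k|)z^k.
\end{align*}
(In the last line, the product of the two geometric series has coefficients $1,2,\dots,r,r,\dots,2,1$.)

Let $\e$ be the first standard basis column, and write $\langle W\rangle=\e^{\top}W\e$ for the upper left entry of a matrix $W$. Then $\langle z^k\rangle$ is $s^{k/p}$ if $p\mid k$, and is zero otherwise. Comparing with \eqref{SUV}, we find
\[
\langle(A+B)G\rangle=S,\qquad\langle2ABG\rangle=U,\qquad\langle2G\rangle=V.
\]

Since $a=1-2\e\e^{\top}$, we have
\[
(A-aBa)a=Aa-aB=(A-B)+\begin{bmatrix}-2A\e&2\e\end{bmatrix}\begin{bmatrix}\e^{\top}\\ \e^{\top}B\end{bmatrix}.
\]
Now use $\det a=-1$, the identity $\det(1+YZ)=\det(1+ZY)$, and $AG-BG=1$:
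\[
-\frac{\det(A-aBa)}{\det(A-B)}
=\det\begin{bmatrix}1-2\langle AG\rangle&2\langle G\rangle\\-2\langle ABG\rangle&1+2\langle BG\rangle\end{bmatrix}
=\det\begin{bmatrix}-S&V\\-U&S\end{bmatrix}=-D(s).\qedhere
\]
\end{proof}

\subsection{Sample computations}

The proof does not depend on the following examples. In each of them $b=1$, so $\omega=e^{2\pi i/3}$. We write $\sigma=s+s^{-1}$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
p&r&D&D(1)&D(\omega)\\ \hline
3&4&4\sigma^2+4\sigma-15&9&-15\\
5&6&4\sigma^2+8\sigma-23&9&-27\\
5&7&-4\sigma^2-12\sigma+1&-39&9\\
5&8&8\sigma^2+4\sigma-31&9&-27\\ \hline
\end{array}
\]

\begin{rem}
For $p=3$ our pair $(x,y)$ is conjugate to Miller's. The first row gives $t^2D(-t)=(2t^2+3t+2)(2t^2-5t+2)$, which agrees up to sign with the product $f_1g_2$ computed in \cite{Mil17}. The second row covers the knots $P(6,m,-7,-m)$ with $m$ an odd multiple of $5$. This is the case $(n,p)=(3,5)$, in which the character used in \cite{Mil17} yields a norm.
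\end{rem}

\end{document}
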